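# Ground State Entropy of Potts Antiferromagnets on General Homeomorphic Expansions of Ladder Strips

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study the zero-temperature $q$-state Potts antiferromagnet on ladder strips whose edges are subdivided independently, and the locus ${\cal B}$ where the ground state degeneracy per site, $W$, is nonanalytic. For equal rungs and any periodic pattern of longitudinal subdivisions, we prove that ${\cal B}$ encloses no region. For the strips $(Ch)_{p,k,m}$ of Shrock and Tsai, we prove that when $k$ is large, ${\cal B}$ has support for $Re(q)<0$ if and only if $p\le 4(k-2)^2-11$. An explicit bound of the same order holds for every $k$ and for nonuniform finite strips. We find the limits of ${\cal B}$ as $p\to\infty$ and as $k\to\infty$, which settles a question of those authors on the order of limits. Finally, we show that chromatic zeros become uniformly distributed on $|q-1|=1$ for all 2-connected graphs whose mean degree tends to 2.

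## I. Introduction

The ground states of the $q$-state Potts antiferromagnet on an $n$-vertex graph $G$ are counted by the chromatic polynomial $P(G,q)$. Along a family of graphs, the ground state entropy per site is $k_B\ln W$, where $W=\lim_{n\to\infty}P(G,q)^{1/n}$. For complex $q$, the zeros of $P$ (chromatic zeros) accumulate on a locus ${\cal B}$ across which $W$ is nonanalytic.

Shrock and Tsai [1], extending Ref. [2], calculated $P$ and $W$ for the strips $(Ch)_{p,k,m}$. These are chains of $m$ $p$-gons in which each transverse edge is expanded to a path with $k$ vertices. They considered three limits, $L_m$, $L_p$ and $L_k$, in which the indicated parameter tends to infinity while the other two are fixed. For $L_p$ and $L_k$ they obtained the circle $|q-1|=1$. For $L_m$ we call the locus ${\cal B}_{p,k}$. From examples with small $p$ and $k$ they concluded that it consists of arcs that enclose no region, and that it often reaches into $Re(q)<0$.

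Three matters were left unresolved.

- The arcs were explained by the branch points of a square root. This does not prevent them from meeting to form closed curves, and closed curves do occur on wider open strips [3].
- The pairs $(p,k)$ with support for $Re(q)<0$ were not determined.
- It was left open whether ${\cal B}_{p,k}$ tends to the circle as $p\to\infty$.

Later work treated cyclic and kagomé versions of these strips [4]. Read and Whitehead [5] gave a general formula for $P$ on a homeomorphism class. Brown and Hickman [6] studied large subdivisions of a fixed graph: they showed that the zeros approach the disk $|q-1|\le1$, and characterized the graphs having a subdivision with a zero of negative real part. Theta graphs were analyzed in Refs. [7,8]. Those subdivision results do not address the limit $L_m$, in which the underlying ladder grows. Here we resolve all three matters, in part for larger classes of graphs.

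In section II we construct the graphs and calculate their chromatic polynomials. Section III lists the results. Section IV proves the absence of enclosed regions, section V treats the half-plane $Re(q)<0$, and section VI compares the different limits. Section VII contains our conclusions. An expansion used in section V is derived in the Appendix.

## II. Construction of the Strip Graphs and Their Chromatic Polynomials

### A. Arbitrary expansions

Take a ladder with $m\ge1$ faces and $m+1$ transverse edges (rungs). Replace rung $j$ by a path with $r_j\ge2$ edges. Let the upper and lower sides of face $i$ contain $s_i\ge1$ edges in total; one of the two sides may have length zero. The resulting graph $G$ is 2-connected and has $n=\sum r_j+\sum s_i-m+1$ vertices. The strip $(Ch)_{p,k,m}$, with $p,k\ge3$, is the case
$$r_j=r=k-1,\qquad s_i=s=p-2 .$$
Throughout we write
$$z=1-q,\qquad [r]=1+z+\dots+z^{r-1}.$$

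We use the standard two-terminal method [8]. Build $G$ from left to right, and fix the colors of the two current end vertices. Let $N$ and $S$ count the colorings of the other vertices when these two colors are different and equal, respectively. Appending an edge at either end vertex gives $N'=S+(q-2)N$ and $S'=(q-1)N$. Thus it multiplies $v=(N,S)^T$ by $-E$, while adding a rung multiplies $v$ by $(-1)^{r-1}K_r$, where
$$E=\begin{pmatrix}1+z&-1\\ z&0\end{pmatrix},\qquad K_r=[r]\begin{pmatrix}1&0\\0&y_r\end{pmatrix},\qquad y_r=\frac{z[r-1]}{[r]}=1-\frac1{[r]} .\tag{2.1}$$
Since $P=q(q-1)N+qS$ at the last step,
$$P(G,q)=(-1)^{n-1}q\,(z,-1)\,K_{r_m}E^{s_m}\cdots K_{r_1}E^{s_1}K_{r_0}\,(1,1)^T .\tag{2.2}$$

By induction, $K_r(1,1)^T=E^{r-1}(1,0)^T$ and $(z,-1)K_r=z(1,0)E^{r-1}$. Hence (2.2) is a three-term recursion, with solution
$$P(G,q)=(-1)^{n-1}qz\,\Bigl(\prod_{j=1}^{m-1}[r_j]\Bigr)\det J .\tag{2.3}$$
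Here $J$ is tridiagonal of order $r_0+r_m-2+\sum s_i$, with diagonal entries $1+z$ and superdiagonal entries 1. Its subdiagonal entries are $z$, except that the one in column $r_0-1+s_1+\dots+s_j$ is $zy_{r_j}$, for $1\le j<m$. When the $y_{r_j}$ are positive, $\det J$ is, up to a power of $\sqrt z$, the characteristic polynomial of a real symmetric matrix, evaluated at $\sqrt z+1/\sqrt z$. This hidden symmetry underlies section IV.

We also need the eigenbasis of $E$. Write $v=\alpha(1,1)^T+\beta(1,z)^T$ and $u=z^r$. Then
$$E:(\alpha,\beta)\mapsto(z\alpha,\beta),\qquad qK_r:(\alpha,\beta)\mapsto\bigl(-u\alpha-z\beta,\ \alpha+(1+z-u)\beta\bigr).\tag{2.4}$$

### B. Periodic strips and the locus ${\cal B}$

Suppose that all $r_j=r$ and that $s_{i+\nu}=s_i$. Put $d=s_1+\dots+s_\nu$ and
$$T=K_rE^{s_\nu}\cdots K_rE^{s_1},\qquad \tau={\rm tr}\,T,\qquad \delta=\det T=z^d\bigl([r]([r]-1)\bigr)^\nu .$$
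As $z\to\infty$, the matrix $K_r/z^{r-1}$ tends to the identity and $E/z$ tends to a projection of trace 1. Hence $\deg\tau=d+\nu(r-1)$, and the rational function $f=\tau^2/(4\delta)$ has a pole at infinity.

Where $\delta\ne0$, the eigenvalues $\lambda_{1,2}$ of $T$ have equal magnitude exactly when $0\le f\le1$. The continuous locus is therefore
$${\cal B}=f^{-1}([0,1]).\tag{2.5}$$

For $(Ch)_{p,k,m}$, with $w=z^s$, eq. (2.4) gives
$$q\tau=1+z-u-uw,\qquad q^2\delta=w(u-1)(u-z).\tag{2.6}$$
In this case the $\lambda_j$ are those of Ref. [1] up to the sign $(-1)^{p+k}$. The nonzero roots of $\delta$ are simple, so (2.5) is exactly the set $|\lambda_1|=|\lambda_2|$.

## III. General Properties of $W$ and ${\cal B}$

We shall prove the following. In items 1–4, $p\ge3$ and $k\ge3$.

1. For every periodic strip of section II B, the complement of ${\cal B}$ is connected. The locus is a union of at most $d+\nu(r-1)$ trees made of analytic arcs. In particular, ${\cal B}_{p,k}$ encloses no region and has at most $k+p-4$ components.

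2. Suppose that all $r_j\le k-1$ and all $s_i\ge(2k-3)^2$, with no periodicity assumed. Then every chromatic zero of $G$ other than $q=0$ has $Re(q)>0$. Also, ${\cal B}_{p,k}$ lies in $Re(q)>0$ whenever $p\ge(2k-3)^2+2$.

3. There is a $k_0$ such that, for all $k\ge k_0$,
$${\cal B}_{p,k}\ \text{has support for}\ Re(q)<0\iff p\le4(k-2)^2-11 .\tag{3.1}$$
Thus the bound in item 2 is asymptotically sharp.

4. In the Hausdorff metric,
$$\lim_{p\to\infty}{\cal B}_{p,k}=\{|z|=1\}\cup\{|z|<1:\ z^{k-1}=1+z\},\tag{3.2}$$
$$\lim_{k\to\infty}{\cal B}_{p,k}=\{|z|=1\}\cup\{|z|<1:\ (1+z)^2=4tz^{p-1}\ \text{for some}\ t\in[0,1]\}.\tag{3.3}$$
The second set in each union is nonempty. Hence $L_m$ never commutes with $L_p$ or with $L_k$.

5. Let $G$ be any 2-connected graph with $n\ge3$ vertices and $n+c-1$ edges. Let $z_1,\dots,z_{n-2}$ be the values of $z$ at its chromatic zeros other than $q=0,1$, and put ${\cal L}=\ln\binom{n+c-1}{c}$. Then, for every angular interval $I$,
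$$\sum_j\bigl|\ln|z_j|\bigr|\le2{\cal L},\qquad \Bigl|\#\{j:\arg z_j\in I\}-\frac{(n-2)|I|}{2\pi}\Bigr|\le16\sqrt{(n-2){\cal L}} .\tag{3.4}$$
Consequently, the zeros become uniformly distributed on $|q-1|=1$ whenever $c/n\to0$. For graphs of bounded degree this condition is also necessary.

## IV. Absence of Enclosed Regions

We show that an enclosed region would have to contain a pole of $f$, and that every pole is joined to infinity by a path avoiding ${\cal B}$.

### A. Two sets that avoid ${\cal B}$

First, *${\cal B}$ contains no real $z\ge0$.* At $z=0$ we have $\tau=1$ and $\delta=0$. For $z>0$ we have $0<y_r<1$. In the basis $(1,0)^T,(1,z)^T$, the matrices $E$ and $K_r/[r]$ become
$$\begin{pmatrix}z&0\\1&1\end{pmatrix},\qquad\begin{pmatrix}1&1-y_r\\0&y_r\end{pmatrix}.$$
So $T$ has positive entries, and Perron's theorem gives a strictly dominant eigenvalue.

Second, *${\cal B}$ contains no point at which $0<y_r<\infty$.* We may assume that $z\notin[0,\infty)$. For $z=e^{i\phi}$ with $0<\phi<2\pi$,
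$$y_r=e^{i\phi/2}\,\frac{\sin((r-1)\phi/2)}{\sin(r\phi/2)},$$
which is never a positive real number. So $|z|\ne1$ as well. With $\zeta=\sqrt z$, it follows that $\kappa=Im(\zeta+1/\zeta)\ne0$.

We now use the Wronskian argument familiar from Jacobi matrices. Define $Q(v)=Im\bigl(N\,\overline{S/\zeta}\bigr)$. From (2.1) and $y_r>0$,
$$Q(Ev)=|z|\bigl(Q(v)+\kappa|N|^2\bigr),\qquad Q(K_rv)=|\det K_r|\,Q(v).$$
Let $N_i$ be the first component of the vector on which the $i$th factor $E$ acts when $Tv$ is formed. Iteration gives
$$Q(Tv)=|\delta|\Bigl(Q(v)+\kappa\sum_{i=1}^d c_i|N_i|^2\Bigr),\qquad c_i>0 .\tag{4.1}$$

Suppose that $z\in{\cal B}$, and let $v\neq0$ satisfy $Tv=\lambda v$. Then $|\lambda|^2=|\delta|\ne0$, so $Q(Tv)=|\delta|Q(v)$, and all the $N_i$ vanish. In particular $v=(0,S)^T$, and the first component of $Ev$ is $-S$. A nonzero multiple of this equals $N_2$ if $d\ge2$, and equals $\lambda N_1$ if $d=1$. Hence $S=0$, a contradiction.

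### B. Proof of item 1

Let $\Omega$ be a component of the complement of ${\cal B}$ in the Riemann sphere. The map $f$ is open and sends $\partial\Omega$ into $[0,1]$. So $f(\Omega)$ is both open and closed in the connected complement of $[0,1]$. Therefore $\Omega$ contains a pole $z_0$ of $f$.

If $z_0$ is finite, then $\delta(z_0)=0$, so $[r]$ equals 0 or 1 at $z_0$. The nonconstant polynomial $z\mapsto[r]$ is a branched covering. We can thus lift the ray $(-\infty,0]$ or the ray $[1,\infty)$, respectively, to a path from $z_0$ to infinity. After its initial point this path has $y_r=1-1/[r]>0$, so it avoids ${\cal B}$.

Every $\Omega$ therefore contains infinity, and the complement of ${\cal B}$ is connected.

By (2.5), ${\cal B}$ is a finite graph with analytic edges, and by the Jordan curve theorem it has no cycle. Lifting an interval $[0,t]$ under $f$ joins each point of ${\cal B}$ to a zero of $\tau$. So there are at most $\deg\tau$ components. This proves item 1.

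### C. Relation to chromatic zeros

Item 1 also shows that $\tau^2-4\delta$ is not a perfect square. Otherwise $\lambda_1/\lambda_2$ would be a nonconstant rational function, and the locus $|\lambda_1/\lambda_2|=1$ would separate the sphere.

For $m=\nu j$, eq. (2.2) has the form $P=\pm(c_1\lambda_1^j+c_2\lambda_2^j)$. The amplitudes $c_1,c_2$ are conjugate algebraic functions, so neither vanishes identically. Under this condition, and with $\lambda_1/\lambda_2$ nonconstant, the Beraha–Kahane–Weiss theorem [9] states that every point with $|\lambda_1|=|\lambda_2|$ is a limit of zeros. Thus each point of ${\cal B}$ is a limit of chromatic zeros.

## V. Support for $Re(q)<0$

### A. A zero-free region

For $|z|>1$ define
$$\rho=r-\tfrac12,\qquad g=\frac{\sqrt z}{z^r},\qquad h^2=(1-z^{-r})(1-z^{1-r}),\qquad M_r=\max_\pm|g\pm h| .$$
The function $M_r$ is continuous and does not depend on the choice of square roots. We claim that
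$$|z|>1\ \ \text{and}\ \ \min_i|z|^{s_i}\ge\max_jM_{r_j}^2\quad\Longrightarrow\quad P(G,q)\ne0 .\tag{5.1}$$
The proof uses an invariant region, as in Refs. [10]. We obtain the region by writing a rung as a scattering matrix, in the manner of the small-gain argument of control theory.

Let $M=\max_jM_{r_j}$ and $\gamma=\sqrt z\,\beta$. Write the image of $(\alpha,\gamma)$ under $qK_r$ as $-uh(\alpha',\gamma')$. Rearranging (2.4) gives
$$\begin{pmatrix}\alpha\\ \gamma'\end{pmatrix}=\begin{pmatrix}h&-g\\-g&h\end{pmatrix}\begin{pmatrix}\alpha'\\ \gamma\end{pmatrix}.$$
This matrix is normal, so its norm is $M_r$. Thus
$$|\alpha|^2+|\gamma'|^2\le M^2\bigl(|\alpha'|^2+|\gamma|^2\bigr).$$
If $|\alpha|\ge M|\gamma|$, it follows that $|\gamma'|\le M|\alpha'|$. The next factor $E^{s_i}$ multiplies $\alpha'$ by $z^{s_i}$, which restores the first inequality.

The initial vector in (2.2) is $(\alpha,\gamma)=(1,0)$, and all the factors are invertible for $|z|>1$. The final vector is therefore nonzero and has $|\gamma|\le M|\alpha|$, so $\alpha\ne0$. Since $(z,-1)v=(z-1)\alpha$, eq. (5.1) follows.

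By section IV C, an open zero-free set cannot meet ${\cal B}$. Hence
$$z\in{\cal B}_{p,k},\ |z|>1\quad\Longrightarrow\quad|z|^{s/2}\le M_r\le1+2|z|^{1-r}.\tag{5.2}$$

### B. Proof of item 2

Let $Re(z)\ge1$ and $z\ne1$. Write $z=e^\ell$ with $\ell=\sigma+i\phi$ and $|\phi|<\pi/2$. Then $\sigma>0$ and
$$\sigma\ge-\ln\cos\phi\ge\phi^2/2 .\tag{5.3}$$
Put $a_j=z^j-1$ and $F=h/g$. Then $F^2=a_ra_{r-1}$ and
$$M_r^2=e^{-2\rho\sigma}\bigl(1+|F|^2+2|Re\,F|\bigr).$$
By the arithmetic–geometric mean inequality,
$$4(Re\,F)^2=2|a_ra_{r-1}|+2Re(a_ra_{r-1})\le r(r-1)\Bigl|\frac{a_r}{r}+\frac{\bar a_{r-1}}{r-1}\Bigr|^2 .$$
We have $r(r-1)<\rho^2$, $|a_j|\le j|\ell|e^{j\sigma}$ and $|a_j-j\ell|\le\frac12j^2|\ell|^2e^{j\sigma}$. These give
$$|F|^2\le\rho^2|\ell|^2e^{2\rho\sigma},\qquad 2|Re\,F|\le2\rho\sigma+\rho^2|\ell|^2e^{r\sigma}.$$
Using $r\le2\rho$ and (5.3), we obtain
$$M_r^2\le1+2\rho^2|\ell|^2\le1+2\rho^2(2\sigma+\sigma^2)<e^{4\rho^2\sigma}=|z|^{(2r-1)^2}.$$
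Item 2 now follows from (5.1) and (5.2), since $q=0$ is not in ${\cal B}$ by section IV A.

### C. Scaled variables

By (2.6), a point $z\ne0,1$ belongs to ${\cal B}_{p,k}$ if and only if
$$(w+h^2-g^2)^2=4twh^2\quad\text{for some}\ t\in[0,1].\tag{5.4}$$
This holds, with $t=1$, when $w=(g\pm h)^2$. Introduce
$$\xi=\rho\ell=a+ib,\qquad\Lambda=\frac{s}{2\rho},\qquad\text{so that}\quad g=e^{-\xi},\quad w=e^{2\Lambda\xi}.$$
The condition $Re(z)>1$ becomes $a>a_0(b)=-\rho\ln\cos(b/\rho)$.

Near $\xi=0$ choose the branch with $h/\xi$ close to 1, and put
$$H(\xi)=\Lambda\xi-\ln(g-h).$$
On a fixed neighborhood of $\xi=0$ we have $H'=\Lambda+O(1)$. So $Re\,H$ increases with $a$ there when $\Lambda$ is large. The Appendix shows that if $r\to\infty$, $s=O(r^2)$ and $0\ne b\to0$, then
$$\frac{4\rho^2}{b^2}\,Re\,H\bigl(a_0(b)+ib\bigr)=s-4(r-1)^2+\frac74+o(1)+\Bigl(\frac{13}3+o(1)\Bigr)\rho^2b^2 .\tag{5.5}$$
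The threshold in (3.1) comes from the inequality
$$12<\frac74+\frac{13\pi^2}{12}<13 .\tag{5.6}$$

To prove item 3, it suffices to exclude a sequence of counterexamples with $r\to\infty$. We may pass freely to subsequences.

### D. Existence of support for $s\le4(r-1)^2-13$

The equation $(e^{\Lambda\xi}+g)^2=h^2$ implies (5.4). Explicitly, it reads
$$2e^{-\xi}\Bigl(e^{\Lambda\xi}+\cosh\frac{\xi}{2\rho}\Bigr)=1-e^{2\Lambda\xi}.\tag{5.7}$$
There are three cases.

(i) *$\Lambda\to0$.* Put $L=\ln(2/\Lambda)$, so that $L\to\infty$ and $L\le\ln4\rho$. Set $\xi=L-\ln L+i\pi+\eta$ with $|\eta|\le1$. Then $\Lambda\xi\to0$ and $\xi/\rho\to0$. The ratio of the right side of (5.7) to the left side tends uniformly to $e^\eta$. By Hurwitz's theorem there is a root with $\eta\to0$. At this root $a\to\infty$ while $a_0(b)\to0$, so $Re(z)>1$.

(ii) *$\Lambda\to\Lambda_0\in(0,\infty)$.* Equation (5.7) tends locally uniformly to $(e^{\Lambda_0\xi}+1)\Phi(\xi)=0$, where
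$$\Phi(\xi)=e^{\Lambda_0\xi}+2e^{-\xi}-1 .$$
For $a<0$ the middle term dominates, so $\Phi$ has no zeros there. If all its zeros were imaginary, $\Phi(\xi)$ and $\Phi(-\xi)$ would have the same zeros. Hadamard's theorem would then give $\Phi(-\xi)=e^{C\xi}\Phi(\xi)$ for a constant $C$. This is impossible, because the fastest-growing exponential has coefficient 2 on the left and 1 on the right. So $\Phi$ has a zero with $a>0$. The roots of (5.7) that converge to it eventually have $a>a_0(b)$.

(iii) *$\Lambda\to\infty$.* Since $H(\eta/\Lambda)\to\eta$ locally uniformly, the equation $H(\xi)=i\pi$ has a root $\xi=(i\pi+o(1))/\Lambda$. There $w=(g-h)^2$, so $z\in{\cal B}_{p,k}$. Let $s/(4\rho^2)\to x\in[0,1]$.

If $x<1$, the right side of (5.5) is $-4(1-x)\rho^2+o(\rho^2)$, which is negative. If $x=1$, then $\rho b\to\pi/2$, and the right side is negative by (5.6). In both cases
$$Re\,H(a_0(b)+ib)<0=Re\,H(a+ib).$$
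Monotonicity gives $a>a_0(b)$, so again $Re(z)>1$.

### E. Absence of support for $s\ge4(r-1)^2-12$

Suppose that $z\in{\cal B}_{p,k}$ and $Re(z)\ge1$. Item 2 gives $s<4\rho^2$, so $s/(4\rho^2)\to1$ and $\Lambda/(2\rho)\to1$.

We first show that $\xi\to0$. By (5.2), $e^{s\sigma}\le M_r^2\le9$. Hence $a\to0$, and $b$ is bounded by (5.3). Let $b\to b_0$. Then $g\to e^{-ib_0}$ and $h^2\to(1-e^{-ib_0})^2$, so
$$M_r^2\to5-4\cos b_0\le1+2b_0^2 .$$
Also $s\sigma\ge s\phi^2/2\to2b_0^2$. Thus $e^{2b_0^2}\le1+2b_0^2$, which forces $b_0=0$.

Next we bound $b$ from below. Since $|w|\le9$, $h=O(|\xi|)$ and $g=1+O(|\xi|)$, eq. (5.4) gives $w=1+O(|\xi|)$. So
$$2\Lambda\xi=2\pi ij+O(|\xi|)$$
for some integer $j$. This integer is nonzero, because $\xi\ne0$ and $\Lambda\to\infty$. Therefore $\rho|b|\ge\pi/2-o(1)$.

By (5.5) and (5.6), $Re\,H(a_0(b)+ib)>0$. Since $a\ge a_0(b)$, we get $Re\,H(\xi)>0$, that is, $|z|^{s/2}>|g-h|$. Moreover, (A3) and $b^2\le2\rho a$ give
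$$\ln|g+h|=O(a/\rho)<\Lambda a=\ln|z|^{s/2}.$$
Hence $|z|^{s/2}>M_r$, contradicting (5.2). With $s=p-2$ and $r=k-1$, this completes the proof of item 3.

## VI. Comparison of the $L_m$, $L_p$, and $L_k$ Limits

### A. Distribution of zeros: proof of item 5

In terms of the Tutte polynomial, $(-1)^{n-1}P(G,q)/q=T_G(z,0)$. This is monic of degree $n-1$, with nonnegative integer coefficients and no constant term. Its coefficient of $z$ is at least 1 when $G$ is 2-connected. The sum of its coefficients is at most the number of spanning trees [11], and hence at most $e^{\cal L}$.

Thus $A(z)=T_G(z,0)/z=\prod_j(z-z_j)$ satisfies $A(0)\ge1$, and $|A|\le e^{\cal L}$ on $|z|=1$. Jensen's formula gives $\sum_j\ln^+|z_j|\le{\cal L}$. Since $\sum_j\ln|z_j|=\ln A(0)\ge0$, the first bound in (3.4) follows.

The second bound is the Erdős–Turán theorem [12] applied to $A$. That theorem states that for a polynomial $\sum_{j=0}^D A_jz^j$ with $A_0A_D\neq0$, the number of zeros with argument in $I$ differs from $D|I|/2\pi$ by at most
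$$16\Bigl[D\ln\Bigl(\sum_j|A_j|\Big/\sqrt{|A_0A_D|}\Bigr)\Bigr]^{1/2}.$$
If $c/n\to0$, then ${\cal L}/n\to0$, and uniform distribution follows.

For the converse, the sum of all chromatic zeros equals the number of edges, so $\sum_jz_j=-c$. If the maximum degree is $\Delta$, all zeros satisfy $|q|<8\Delta$ [13]. For bounded degree, uniform distribution therefore forces the mean of the $z_j$ to tend to zero, so $c/n\to0$.

Item 5 extends the circle found for $L_p$ and $L_k$ in Ref. [1], at the level of the zero distribution, to strips of any width and to lattices of any dimension. The number of cycles may grow while the edges are subdivided. Convergence of holomorphic moments of the zeros was known for locally convergent graphs of bounded degree [14], but those moments do not determine the distribution. Indeed, long paths and long circuits have the same local limit and different zero distributions.

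### B. Limits of the locus: proof of item 4

*Outside the circle.* Fix $\eta>0$. By (5.2), ${\cal B}_{p,k}$ has no point with $|z|\ge1+\eta$ once $p+k$ is large.

*Inside the circle.* By (2.6), the locus is the union over $t\in[0,1]$ of the zeros of
$$(1+z-u-uw)^2-4tw(u-1)(u-z).$$
As $s\to\infty$ this tends to $(1+z-z^r)^2$. As $r\to\infty$ it tends to $(1+z)^2-4tz^{s+1}$. The convergence is uniform in $t$ and on compact subsets of the disk, and both limits equal 1 at $z=0$. By Hurwitz's theorem, the limit points in the open disk are exactly those in (3.2) and (3.3).

*On the circle.* Let $U$ be a disk centered on $|z|=1$. For $(Ch)_{p,k,m}$ we have $c/n<1/(k+p-4)$. So when $p+k$ is large, (3.4) places a fixed positive fraction of the zeros in $U$ for every $m$.

Suppose that $\overline U$ missed ${\cal B}_{p,k}$, and let $\lambda_{max}$ be the dominant eigenvalue. Then $\pm P/\lambda_{max}^m$ would converge uniformly near $\overline U$ to an analytic function, not identically zero by section IV C. The number of zeros in $U$ would stay bounded as $m\to\infty$, a contradiction. This proves (3.2) and (3.3).

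*The additional sets are nonempty.* The polynomial $z^r-z-1$ has a real root greater than 1, and the product of its roots has magnitude 1. So it has a root in the open disk. For $(1+z)^2-4z^{s+1}$, the product of the roots has magnitude $1/4$ if $s\ge2$, and $z=-1/3$ is a root if $s=1$. This proves item 4.

Reference [1] showed that $L_m$ and $L_k$ do not commute for odd $p$, and left the case of $L_m$ and $L_p$ open. Equation (3.2) shows that the arcs inside the circle shrink as $p\to\infty$ but leave isolated points behind.

This also corrects a limit stated in Ref. [1]. For even $p$ and odd $k$, the locus crosses the real axis at the real zero $q_c$ of $\tau$. By (2.6), $q_c=1+x$, where $x>0$ solves
$$x+x^{k-1}+x^{k+p-3}=1 .$$
As $p\to\infty$, $x$ tends to the positive root of $x+x^{k-1}=1$, so $q_c$ does not tend to 2. For $k=3$ the limit is $(1+\sqrt5)/2$, consistent with the values 1.56984 and 1.59750 given there for $p=4$ and $p=6$.

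## VII. Conclusions

We have proved that ${\cal B}$ encloses no region for any periodic expansion of the ladder with equal rungs. Support for $Re(q)<0$ disappears once the longitudinal expansion exceeds a threshold quadratic in the transverse one, and we have found this threshold exactly for large $k$. The limits of Ref. [1] fail to commute for the locus, although they all give the same limiting distribution of zeros.

Some questions remain. We have not made $k_0$ explicit. We have bounded the number of components of ${\cal B}_{p,k}$, but have not proved the exact count proposed in Ref. [1]. The proof of item 1 uses the equality of the rung lengths, and we do not know whether unequal rungs can produce enclosed regions.

## Appendix

Put $\epsilon=1/\rho$ and $\mu=(1-\epsilon^2/4)^{1/2}$. Then
$$h^2=e^{-\xi}\bigl(2\cosh\xi-2\cosh(\epsilon\xi/2)\bigr).$$
The branch $h=\mu\xi-\frac12\mu\xi^2+O(\xi^3)$ is analytic in $(\xi,\epsilon^2)$ near the origin and has real Taylor coefficients. At $\epsilon=0$ it equals $1-e^{-\xi}$, so that $g-h=2e^{-\xi}-1$ and $g+h=1$. Now
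$$-\ln(2e^{-\xi}-1)=2\xi+\xi^2+\xi^3+\tfrac{13}{12}\xi^4+O(\xi^5).$$
It follows that, uniformly for small $\epsilon$,
$$H=(\Lambda+1+\mu)\xi+\tfrac12\mu(1+\mu)\xi^2+\bigl(1+O(\epsilon^2)\bigr)\xi^3+\bigl(\tfrac{13}{12}+O(\epsilon^2)\bigr)\xi^4+O(\xi^5).\tag{A1}$$

Set $\xi=a_0(b)+ib$, where $a_0(b)=b^2/(2\rho)+O(b^4/\rho^3)$. Then
$$Re\,\xi^2=-b^2+O(b^4/\rho^2),\qquad Re\,\xi^3=O(b^4/\rho),\qquad Re\,\xi^4=(1+o(1))b^4 .$$
For $\Lambda=O(\rho)$, $\rho\to\infty$ and $b\to0$, this gives
$$Re\,H=\Bigl[\frac{\Lambda+1+\mu}{2\rho}-\frac{\mu(1+\mu)}2\Bigr]b^2+\Bigl(\frac{13}{12}+o(1)\Bigr)b^4 .\tag{A2}$$
Since $\mu=1-1/(8\rho^2)+O(\rho^{-4})$, the square bracket multiplied by $4\rho^2$ equals
$$s+4\rho-4\rho^2+\tfrac34+o(1)=s-4(r-1)^2+\tfrac74+o(1).$$
This proves (5.5).

Finally, $\ln(g+h)$ vanishes both at $\epsilon=0$ and at $\xi=0$, and it has real coefficients. Hence, for small $\xi$,
$$\ln|g+h|=O\bigl(\epsilon^2(|a|+b^2)\bigr).\tag{A3}$$

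## References

[1] R. Shrock and S.-H. Tsai, Physica A **259**, 315 (1998); cond-mat/9807105.

[2] M. Roček, R. Shrock, and S.-H. Tsai, Physica A **252**, 505 (1998).

[3] J. Salas and A. D. Sokal, J. Stat. Phys. **104**, 609 (2001).

[4] R. Shrock and S.-H. Tsai, J. Phys. A **32**, L195 (1999); R. Shrock and Y. Xu, arXiv:1101.0852.

[5] R. C. Read and E. G. Whitehead, Discrete Math. **204**, 337 (1999).

[6] J. I. Brown and C. A. Hickman, Discrete Math. **242**, 17 (2002).

[7] J. I. Brown, C. Hickman, A. D. Sokal, and D. G. Wagner, J. Combin. Theory B **83**, 272 (2001).

[8] A. D. Sokal, Combin. Probab. Comput. **13**, 221 (2004).

[9] S. Beraha, J. Kahane, and N. J. Weiss, in *Studies in Foundations and Combinatorics* (Academic Press, New York, 1978), p. 213; see also Ref. [8].

[10] G. F. Royle and A. D. Sokal, SIAM J. Discrete Math. **29**, 2117 (2015); F. Bencs, J. Huijben, and G. Regts, Electron. J. Combin. **30**(3), P3.2 (2023).

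[11] W. T. Tutte, Canad. J. Math. **6**, 80 (1954); H. H. Crapo, J. Combin. Theory **2**, 406 (1967).

[12] P. Erdős and P. Turán, Ann. of Math. **51**, 105 (1950).

[13] A. D. Sokal, Combin. Probab. Comput. **10**, 21 (2001).

[14] M. Abért and T. Hubai, Combinatorica **35**, 127 (2015).
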